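\documentclass{amsart}
\usepackage{amssymb}
\newcommand\CI{\mathcal{C}^\infty}
\newcommand\pa{\partial}
\newcommand\ep{\epsilon}
\newcommand\Diff{\operatorname{Diff}}
\newcommand\Op{\operatorname{Op}}
\newcommand\diag{\operatorname{diag}}
\newcommand\supp{\operatorname{supp}}
\newcommand\re{\operatorname{Re}}
\newcommand\cA{\mathcal{A}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cN{\mathcal{N}}
\newcommand\cR{\mathcal{R}}
\newcommand\cS{\mathcal{S}}
\newcommand\cU{\mathcal{U}}
\newcommand\cV{\mathcal{V}}
\newcommand\cW{\mathcal{W}}
\newcommand\bW{\mathbf{W}}
\newcommand\je{\langle\eta\rangle}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[lemma]{Definition}
\numberwithin{equation}{section}

\begin{document}

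\title[Scattering with variable indicial roots]{The scattering operator on de Sitter-like spaces with variable indicial roots and conormal coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider systems of wave equations with spacelike conformal infinity whose coefficients satisfy only conormal bounds. We show that whenever the scattering operator is defined, it is a Fourier integral operator associated to the null bicharacteristic flow. It is defined as soon as the indicial operator has a limit; the indicial roots may vary, cross and resonate. No finite number of the conormal bounds would suffice. For Klein-Gordon operators we compute the principal symbol. In Vasy's original setting this shows that his renormalized scattering operator has order zero exactly when the difference of the indicial roots is not an even integer.
\end{abstract}

\maketitle

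\section{Introduction}
Let $Y$ be a closed Riemannian manifold of dimension $n-1\geq1$, let $X=[-1,1]_T\times Y$, and let $x=1\mp T$ be the defining function of $Y_\pm=\{T=\pm1\}$. If $g$ is a non-trapping de Sitter-like metric on $X^\circ$, solutions of $(\Box_g-\lambda)u=0$ have expansions at each end with two free terms,
\begin{equation}\label{eq:roots}
x^{s_+}f_+\ \text{and}\ x^{s_-}f_-,\qquad s_\pm=\tfrac{n-1}{2}\pm\nu,\quad \nu^2=\tfrac{(n-1)^2}{4}-\lambda,\quad\re\nu\geq0.
\end{equation}
(If $\nu=0$, the second term is $x^{s_+}\log x\,f_-$.) The scattering operator sends $(f_+,f_-)$ at $Y_+$ to $(f_+,f_-)$ at $Y_-$. Vasy \cite[Theorem~1.2]{V} proved that it is a Fourier integral operator (FIO) if $\lambda$ is real and $2\nu$ is not an integer. He noted that odd values of $2\nu$ are allowed for even metrics, and expected the theorem to hold for the remaining values too. His construction is for a scalar equation, and it uses the smoothness of $x^2g$ and the constancy of $s_\pm$. We remove all of these restrictions.

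Let $E\to Y$ be a Hermitian vector bundle of rank $r$. We consider operators on sections of $E$ over $X^\circ$ which, for each of the two choices of $x$, can be written as
\begin{equation}\label{eq:P}
P=\pa_x^2+H+x^{-1}(a\,\pa_x+B)+x^{-2}c .
\end{equation}
Here $a,c$ are endomorphisms and $B\in\Diff^1(Y;E)$. They depend on $x$, and are chosen separately for the two ends. We assume:
\begin{itemize}
\item[(H1)] $H=H(T)\in\Diff^2(Y;E)$ is self-adjoint, $H\geq1$, and its principal symbol is $|\eta|^2_{h(T)}\operatorname{Id}$, where the metrics $h(T)$ are uniformly equivalent to that of $Y$.
\item[(H2)] The coefficients of $H,a,B,c$ are smooth in $X^\circ$ and \emph{conormal}: each of their derivatives $(x\pa_x)^j\pa_y^\alpha$ is bounded as $x\to0$.
\end{itemize}
No limits at $\pa X$ are required. Up to a scalar factor, this class contains every $0$-differential operator whose principal symbol is the dual of a non-trapping de Sitter-like metric, in particular the wave operators on forms and tensors. It also allows variable mass, variable curvature at infinity, polyhomogeneous metrics, and other conformal factors; see Section~\ref{sec:geom}. We say that $P$ is of \emph{Klein-Gordon type} if $a=0$ and $B$ has order $0$.

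In this generality there are no terms like \eqref{eq:roots} to read off. We keep only one property of $(f_+,f_-)$, namely locality.

\begin{Def}\label{def:data}
A system of \emph{asymptotic data} at $Y_\pm$ consists of a vector bundle $F_\pm\to Y$ and an isomorphism of Fr\'echet spaces
$$\cE_\pm:\CI(Y;F_\pm)\to\{u\in\CI(X^\circ;E):Pu=0\}$$
with the following property. For every open $O\subset Y$, $f$ vanishes on $O$ if and only if $\cE_\pm f$ vanishes to infinite order at $O\subset Y_\pm$, with all derivatives and locally uniformly. The \emph{scattering operator} is $\cS=\cE_-^{-1}\cE_+$.
\end{Def}

By Peetre's theorem \cite{Peetre}, two such systems at the same end differ by a differential operator with a differential inverse.

Let $\Lambda=H^{1/2}$, and let $W^\pm$ be the solution operator of $\pa_Tv=\pm i\Lambda v$ from $T=1$ to $T=-1$. It is a unitary FIO of order $0$. Its canonical transformation $\kappa^\pm$ follows the null bicharacteristics of $dT^2-h$ in one half of the characteristic set from $Y_+$ to $Y_-$. An \emph{FIO associated to the bicharacteristic flow} is a sum of two FIOs, associated to $\kappa^+$ and $\kappa^-$. All symbols are of type $(1,0)$.

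\begin{thm}\label{thm:main}
(See Theorem~\ref{thm:S} and Proposition~\ref{prop:data}.) Assume (H1) and (H2). For any systems of asymptotic data at $Y_+$ and $Y_-$,
\begin{equation}\label{eq:factor}
\cS=R_-^{-1}\,\cW\,R_+,\qquad \cW=\begin{pmatrix}0&W^+\\W^-&0\end{pmatrix},
\end{equation}
where $R_\pm$ are invertible pseudodifferential operators with pseudodifferential inverses. In particular, $\cS$ and $\cS^{-1}$ are FIOs associated to the bicharacteristic flow. So are the maps between asymptotic data and Cauchy data.

Asymptotic data exist at an end whenever $a$ and $c$ have limits there as $x\to0$.
\end{thm}

In the last statement no rate of convergence is needed, and nothing is assumed about the limits. Section~\ref{sec:examples} shows that the theorem is sharp in two respects. If (H2) is imposed only for $j\leq j_0$, however large $j_0$ is, then $\cS$ need not be an FIO associated to the flow. Under (H1) and (H2) alone, asymptotic data need not exist.

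Vasy's theorem also gives an explicit renormalization of $\cS$ which is elliptic of order $0$. To extend this, let $\Phi(x,y)$ be a smooth fundamental matrix of the indicial equation
\begin{equation}\label{eq:Phi}
x\pa_x\Phi=A\Phi,\qquad A=\begin{pmatrix}0&1\\-c&1-a\end{pmatrix}.
\end{equation}
If $A$ has a limit at $x=0$, the eigenvalues of the limit are the \emph{indicial roots}. At each end put
\begin{equation}\label{eq:N}
\cN=\Op(\mathsf n),\qquad\mathsf n(y,\eta)=\je^{-1/2}\,\Phi(\je^{-1},y)^{-1}.
\end{equation}
If $A$ is independent of $x$ and $\Phi=x^A$, then $\mathsf n$ is the matrix power $\je^{A(y)-1/2}$.

\begin{thm}\label{thm:intro-symbol}
(See Theorem~\ref{thm:symbol}.) Suppose that $P$ is of Klein-Gordon type and that $c$ has a limit at each end. For every $\ep>0$ there are asymptotic data for which $R_\pm\cN_\pm$ has order $\ep$ and has a parametrix of order $\ep$. Its principal symbol is the Jost matrix \eqref{eq:rho} of an ordinary differential equation.

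If no two indicial roots at the same point have real parts differing by a positive even integer, one can take $\ep=0$. Then $\cS$, renormalized by $\cN_\pm$, is an elliptic FIO of order $0$.
\end{thm}

We do not compute the symbols of $R_\pm$ for operators that are not of Klein-Gordon type.

Finally, return to the setting of \cite{V}. Let $\Lambda_0$ be the square root of the Laplacian of the boundary metric, replaced by the identity on its nullspace. Put
$$\cN_\nu=\diag(\Lambda_0^\nu,\Lambda_0^{-\nu}),\qquad\tilde\cS=\cN_\nu^{-1}\cS\cN_\nu,\qquad\ell=\begin{pmatrix}1&c_\nu\log\Lambda_0\\0&1\end{pmatrix},$$
where $c_0=1$, $c_\nu=-2^{1-2\nu}/(\nu!(\nu-1)!)$ for $\nu=1,2,\ldots$, and $c_\nu=0$ otherwise. Up to conjugation by $\Lambda_0^{1/2}$, $\tilde\cS$ is Vasy's renormalized operator.

\begin{thm}\label{thm:intro-const}
(See Theorem~\ref{thm:const}.) Let $g$ be a smooth de Sitter-like metric satisfying (A1) and (A2) of \cite{V}. For every $\lambda\in\mathbb C$, $\ell^{-1}\tilde\cS\ell$ is an invertible elliptic FIO of order $0$. If $\nu$ is an integer, $\tilde\cS$ is unbounded on every Sobolev space $H^s$.
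\end{thm}

Thus the expectation in \cite{V} is always correct for $\cS$. For $\tilde\cS$ it is correct precisely when $s_+-s_-$ is not an even integer, whatever the metric.

We now describe related work. Baskin \cite{Baskin} constructed a parametrix for the fundamental solution on smooth de Sitter-like spaces. For even metrics, Vasy \cite{V2} related $\cS$ to asymptotically hyperbolic scattering, and remarked that the FIO statement for forms would need further work. Cicortas \cite{C1} treated a resonant case, the wave equation on de Sitter space with $n\geq5$ odd. He showed that scattering is an isomorphism of Sobolev spaces after a logarithmic renormalization, and in \cite{C2} he proved related estimates for systems on vacuum backgrounds. The idea of the factor $\ell$ is his. Renormalizing at a frequency-dependent time, as in \eqref{eq:N}, is also the approach of Li \cite{Li} on Kasner spacetimes.

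For Fuchsian equations with smooth coefficients, the parametrization of solutions by asymptotic data goes back to Tahara \cite{Tahara}, and Mandai \cite{Mandai} removed the conditions on the exponents. Bove, Lewis and Parenti \cite{BLP} studied the propagation of singularities for such equations. For asymptotics on cosmological backgrounds see Ringstr\"om \cite{R1,R2} and Franco Grisales \cite{FG}. Section~\ref{sec:data} is a preparatory version of this formal theory; our contribution is the microlocal structure of $\cS$. Variable indicial roots in the Riemannian problem were studied by Borthwick \cite{Borthwick}.

The proof of Theorem~\ref{thm:main} solves no model problem. Where $x|\eta|\gg1$, we decouple the two half-waves by Taylor's method \cite{T1}, in the form familiar from degenerate hyperbolic equations \cite{Yag}. The remaining coupling lives where $x|\eta|\lesssim1$, and there the half-wave propagators are pseudodifferential. Factoring them out therefore leaves an ordinary differential equation with coefficients in $\Psi^0(Y)$. Independently, locality and finite propagation speed force $\cE_\pm$ to be a differential operator to any finite order in $x$. Duhamel's formula combines these two facts.

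Section~\ref{sec:geom} contains the geometric reduction and the calculus, Section~\ref{sec:decouple} the decoupling, and Section~\ref{sec:data} the construction of data. The three theorems are proved in Sections~\ref{sec:S}, \ref{sec:symbol} and~\ref{sec:const}, and the examples are in Section~\ref{sec:examples}.

\section{Geometry and half-wave propagators}\label{sec:geom}
Let $g$ be a Lorentzian metric such that $x^2g$ is smooth and non-degenerate up to the boundary. Let $T$ be a time function, with $T=\pm1$ on $Y_\pm$ and $dT$ timelike up to the boundary. As recalled in \cite[Section~1]{V}, the assumptions (A1) and (A2) there provide such a function; we use them for nothing else. Flowing along $\nabla T/g(\nabla T,\nabla T)$ identifies the manifold with $[-1,1]\times Y$ and gives
\begin{equation}\label{eq:g}
g=\Omega^2(dT^2-h(T)),
\end{equation}
with $h$ smooth and $x\Omega$ smooth and positive up to each end. Choose a connection on $E$, and let $H$ be the operator of the quadratic form $\int(|\nabla v|_h^2+|v|^2)$, taken with the fixed density of $Y$. An element of $\Diff^2_0(X;E)$ whose principal symbol is the dual metric then has the form \eqref{eq:P} after multiplication by $-\Omega^2$, with $a,B,c$ smooth.

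For the scalar Klein-Gordon operator, let $\jmath$ be the ratio of the density of $h$ to the fixed one, and let $\beta=\Omega^{n/2-1}\jmath^{1/2}$. With the sign convention of \cite{V},
\begin{equation}\label{eq:KG}
-\beta\,\Omega^2(\Box_g-\lambda)\beta^{-1}=\pa_T^2+H+\Omega^2\lambda-\beta^{-1}\big((\pa_T^2+H)\beta\big).
\end{equation}
This is of Klein-Gordon type as soon as (H1) holds and $h$, $x\pa_x\log\Omega$ and $x^2\Omega^2\lambda$ are conormal, since the $y$-derivatives of $\log\Omega$ are then $O(|\log x|)$. Here $\lambda$ may be a function. For example, $\lambda=0$ and $\Omega=x^{p(y)}$ near an end give power-law expansion and isotropic big bang singularities.

Unless stated otherwise we work at one end, on $0<x\leq x_0$, with $x_0\in(1,2)$ fixed. \emph{A prime denotes $x\pa_x$.} A family of sections is $O(x^\gamma)$ if $x^{-\gamma}$ times it is bounded in $\CI(Y)$. A family of operators is $O(x^\gamma)$ if $x^{-\gamma}$ times it is equicontinuous on $\CI(Y)$.

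Fix a partition of unity $\varphi_j$ on $Y$ and cutoffs $\tilde\varphi_j$, supported in trivializing charts, with $\tilde\varphi_j=1$ near $\supp\varphi_j$. Let $\Op(b)=\sum\varphi_j\,b(y,D)\tilde\varphi_j$. Then $\Op(1)=1$, and $\Op(eb)=e\Op(b)$ for bundle maps $e$ over $Y$. Let $S^{m,k}$ consist of the families of symbols, continuous in $x$, with
$$|\pa_y^\alpha\pa_\eta^\beta b(x,y,\eta)|\leq C_{\alpha\beta}\je^{m-|\beta|}\langle x\eta\rangle^k .$$
Let $\Psi^{m,k}$ consist of their quantizations plus bounded families of smoothing operators, and put $\Psi^{m,-\infty}=\bigcap_k\Psi^{m,k}$. Thus $\Psi^{m,0}$ is the space of bounded families in $\Psi^m(Y)$, and
$$\Psi^{m-1,k}\subset\Psi^{m,k-1},\qquad x\Psi^{m,k}\subset\Psi^{m-1,k+1}.$$
A family is conormal if all its $x\pa_x$-derivatives lie in the same class.

The weights are temperate uniformly in $x$, so the usual calculus applies \cite[Chapter~18]{Hor}. Orders add under composition, and principal symbols, which are defined modulo $S^{m-1,k}$, multiply. By the parametrix construction, an elliptic element of $\Psi^{0,k}$ with uniformly $L^2$-bounded inverse has its inverse in $\Psi^{0,-k}$. Formulas for symbols are always meant for large $|\eta|$. By interpolation, a symbol of finite order which is pointwise $O(\je^{m})$ has order $m+\delta$ for every $\delta>0$.

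Fix $\chi\in\CI_c([0,1))$ equal to $1$ near $0$, and put $\chi_x=\Op(\chi(x\je))$. Then
\begin{equation}\label{eq:chi}
\chi_1=0,\quad 1-\chi_x=O(x^\infty),\quad\chi_x\in\Psi^{0,-\infty},\quad\chi_x'\in x^l\Psi^{l,-\infty}\ \text{for all }l.
\end{equation}

The powers of $H$ are conormal families of classical pseudodifferential operators, by Seeley's construction \cite{Seeley}. Let $W^\pm(T,T_0)$ be the propagator of $\pa_Tv=\pm i\Lambda v$. Near an end, the substitution $x=e^{-1/\tau}$ turns the generator into a multiple of $\tau^{-2}e^{-1/\tau}\Lambda(e^{-1/\tau})$. By conormality this is smooth up to $\tau=0$. So the standard theory of first order hyperbolic equations with real scalar principal symbol \cite[Chapter~VIII]{T2} applies on the closed interval $[-1,1]$. The operators $W^\pm(T,T_0)$ are unitary classical FIOs of order $0$, uniformly bounded on each $H^s$. Conjugation by them preserves bounded subsets of $\Psi^m(Y)$ (Egorov's theorem).

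At the end under consideration put $\sigma=\diag(1,-1)$ on $E\oplus E$, and define
$$\pa_x\bW=i\sigma\Lambda\bW,\quad\bW(0)=1,\qquad\omega=|\eta|_{h(x)},\quad\theta=\int_0^x\omega(s,y,\eta)\,ds.$$

\begin{lemma}\label{lem:short}
If $G\in\Psi^{m,-\infty}$ has principal symbol $\mathsf g$, then $\bW^{\pm1}G$ and $G\bW^{\pm1}$ lie in $\Psi^{m,-\infty}$. Their principal symbols are $e^{\pm i\sigma\theta}\mathsf g$ and $\mathsf g\,e^{\pm i\sigma\theta}$.
\end{lemma}

\begin{proof}
For $x$ bounded away from $0$, $G$ is a bounded family of smoothing operators and there is nothing to prove. For small $x$ we use the geometric optics construction. Modulo a bounded smoothing family, a diagonal entry of $\bW$ or $\bW^{-1}$ is locally
$$f\mapsto(2\pi)^{1-n}\int e^{i\phi(x,y,\eta)}w(x,y,\eta)\hat f(\eta)\,d\eta.$$
The eikonal and transport equations have bounded coefficients, so
$$\phi-y\cdot\eta\mp\theta\in x^2S^{1,0},\qquad w-1\in xS^{0,0}.$$
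Hence $\pa_y^\alpha\pa_\eta^\beta e^{i(\phi-y\cdot\eta)}$ is bounded by $C\langle x\eta\rangle^{|\alpha|+|\beta|}\je^{-|\beta|}$.

Write $G$ locally with an amplitude $\tilde{\mathsf g}\in S^{m,-\infty}$ that depends only on the right spatial variable. The composition then has the pseudodifferential amplitude $e^{i(\phi-y\cdot\eta)}w\tilde{\mathsf g}$. This lies in $S^{m,-\infty}$, and it differs from $e^{\pm i\theta}\tilde{\mathsf g}$ by an element of $xS^{m,-\infty}\subset S^{m-1,-\infty}$. The products in the other order follow by taking adjoints.
\end{proof}

\section{Decoupling near $\pa X$}\label{sec:decouple}
For $U=(u,u')$, the equation $Pu=0$ reads
\begin{equation}\label{eq:system}
U'=\cA U,\qquad\cA=A+x\cA_1+x^2\cA_2,
\end{equation}
where $A$ is as in \eqref{eq:Phi}, and $\cA_1$, $\cA_2$ have the single non-zero entry $-B$, respectively $-H$, in the lower left corner. Let $\cU(x,s)$ be the propagator of \eqref{eq:system}. Put
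$$L=x\Lambda+(1+x\Lambda)^{-1},\qquad J_0=\Lambda^{1/2}\begin{pmatrix}1&-iL^{-1}\\1&iL^{-1}\end{pmatrix}.$$
Then $L\geq1$ is elliptic in $\Psi^{0,1}$, $J_0\in\Psi^{1/2,0}$ and $J_0^{-1}\in\Psi^{-1/2,1}$. All these families are conormal.

\begin{prop}\label{prop:decouple}
There is a conormal $K\in\Psi^{0,-1}$, with $1+K$ invertible in $\Psi^{0,0}$, such that $J=(1+K)J_0$ satisfies
$$J'+J\cA=(ix\Lambda\sigma+B_1)J,\qquad B_1=D+D_\infty,$$
where $D\in\Psi^{0,0}$ is block diagonal, $D_\infty\in\Psi^{0,-\infty}$, and both are conormal. If $P$ is of Klein-Gordon type, then $D\in\Psi^{0,-1}$.
\end{prop}

\begin{proof}
If $Pu=0$, then $v_\pm=u\mp iL^{-1}u'$ satisfy
\begin{equation}\label{eq:v}
\begin{split}
v_\pm'=\pm iLv_\pm&\pm\tfrac i2L^{-1}(c+xB+x^2H-L^2)(v_++v_-)\\
&-\tfrac12L^{-1}(L'-L+aL)(v_\pm-v_\mp).
\end{split}
\end{equation}
We have $L-x\Lambda\in\Psi^{0,-1}$ and $x^2H-L^2\in\Psi^{0,0}$. It follows that $J_0'+J_0\cA=(ix\Lambda\sigma+B_0)J_0$ with $B_0\in\Psi^{0,0}$ conormal. In the Klein-Gordon case the diagonal entries of $B_0$ are, modulo $\Psi^{0,-1}$, equal to $(\Lambda^{1/2})'\Lambda^{-1/2}-\frac12L^{-1}x\Lambda'$. Both terms have symbol $\omega'/2\omega$ modulo $S^{0,-1}$, so these entries lie in $\Psi^{0,-1}$.

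For conormal $K\in\Psi^{0,-1}$ and block diagonal conormal $D\in\Psi^{0,0}$, let
$$\cR=K'+(1+K)(ix\Lambda\sigma+B_0)-(ix\Lambda\sigma+D)(1+K).$$
Start with $K=D=0$, so that $\cR=B_0$. Suppose $\cR\in\Psi^{0,-k}$, with diagonal part $\cR_d$ and off-diagonal part $\cR_o$. Add $\cR_d$ to $D$, and add $K_k=\frac1{2i}\sigma L^{-1}\cR_o\in\Psi^{0,-k-1}$ to $K$. The operator $K_k$ anticommutes with $\sigma$, and $[K_k,x\Lambda]\in\Psi^{0,-k-1}$ because $\Lambda$ has scalar principal symbol. So modulo $\Psi^{0,-k-1}$, $\cR$ changes by $-2iL\sigma K_k-\cR_d=-\cR$.

Summing the corrections asymptotically, with cutoffs $1-\chi(\delta_kx\je)$ and $\delta_k\to0$ rapidly, gives $\cR\in\Psi^{0,-\infty}$. Now replace $K$ by $K(1-\chi_{\delta x})$. This changes $K$ by an element of $\Psi^{0,-\infty}$, and the new $K$ is of size $O(\delta)$ in $\Psi^{0,0}$. So $1+K$ is invertible for small $\delta$, and we put $D_\infty=\cR(1+K)^{-1}$.
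\end{proof}

For later use we record that
\begin{equation}\label{eq:B1}
B_1(1+K)=K'+(1+K)B_0+i(Kx\Lambda\sigma-x\Lambda\sigma K).
\end{equation}

We shall use the commutator characterization of Beals and Coifman--Meyer \cite{Beals,CM}. A family of operators on $Y$ is bounded in $\Psi^0(Y)$ if and only if the family, and each of its iterated commutators with fixed first order differential operators with scalar principal symbol, is bounded on $L^2$.

\begin{prop}\label{prop:Theta}
Let $d(x,s)=\max(x/s,s/x)$. There is an integer $\mu>0$ such that
\begin{equation}\label{eq:U}
\cU(x,s)=J(x)^{-1}\bW(x)\,\Theta(x,s)\,\bW(s)^{-1}J(s),
\end{equation}
with $d(x,s)^{-\mu}\Theta(x,s)$ bounded in $\Psi^0(Y)$.
\end{prop}

\begin{proof}
If $U$ solves \eqref{eq:system}, then $Z=\bW^{-1}JU$ solves
$$Z'=MZ,\qquad M=\bW^{-1}D\bW+\bW^{-1}D_\infty\bW.$$
The first term of $M$ is bounded in $\Psi^0$ by Egorov's theorem, since $D$ is block diagonal. The second is bounded in $\Psi^0$ by Lemma~\ref{lem:short}.

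Let $\Theta$ be the propagator of this equation, given by the Dyson series, and let $\mu_0\geq1$ bound the $L^2$ norm of $M$. A fixed $k$-fold commutator of a product $M(s_1)\cdots M(s_l)$ is a sum of $l^k$ products. In each of them at most $k$ factors are altered. So its norm is at most $C_kl^k\mu_0^l\leq\tilde C_k(2\mu_0)^l$. The $l$th term of the series is an integral over a simplex of volume $|\log(x/s)|^l/l!$. Summing over $l$ bounds the commutator of $\Theta(x,s)$ by $\tilde C_kd(x,s)^{2\mu_0}$. The exponent is independent of $k$, which proves the claim.
\end{proof}

In particular $d(x,s)^{-\mu}\cU(x,s)$ is equicontinuous on $\CI(Y)$. So every smooth solution of \eqref{eq:system} is $O(x^{-\mu})$, and a solution which is $O(x^{\mu+1})$ vanishes. The same Dyson series argument applies to \eqref{eq:Phi}. Increasing $\mu$, we may therefore assume that $d(x,s)^{-\mu}\Phi(x)\Phi(s)^{-1}$ is bounded in $\CI(Y)$.

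\section{The Cauchy problem at infinity}\label{sec:data}
In this section $x^\gamma\Diff^k$ denotes the families of differential operators of order at most $k$ whose coefficients are $x^\gamma$ times conormal functions. Note that if a conormal function has a pointwise limit as $x\to0$, then it converges in $\CI(Y)$, by the Arzel\`a--Ascoli theorem.

\begin{lemma}\label{lem:ode}
Let $\mathbf A$ be a conormal endomorphism of a vector bundle which has a limit at $x=0$, and let $x^{-\gamma}e$ be a conormal section. For each $\gamma_1<\gamma$ there is a solution of $q'-\mathbf Aq=e$ with $x^{-\gamma_1}q$ conormal. If $\gamma$ is nowhere the real part of an eigenvalue of $\mathbf A(0,y)$, one can take $\gamma_1=\gamma$.
\end{lemma}

\begin{proof}
By a partition of unity it suffices to work near a point $y_0$. Choose $\gamma_2\in[\gamma_1,\gamma]$ which is not the real part of an eigenvalue of $\mathbf A(0,y_0)$. Then $x\pa_x-\mathbf A(0,y_0)$ has a right inverse on $x^{\gamma_2}L^\infty((0,x_1])$ with norm bounded independently of $x_1$. Indeed, one integrates from $0$ on the spectral subspace where the real part is less than $\gamma_2$, and from $x_1$ on the other one.

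For $x_1$ small and $y$ near $y_0$, a Neumann series gives a right inverse of $x\pa_x-\mathbf A(x,y)$. It is smooth in $y$, because $y\mapsto\mathbf A(\cdot,y)$ is smooth into $L^\infty$. The equation extends the solution to $x\leq x_0$ and bounds its $x\pa_x$-derivatives.
\end{proof}

\begin{prop}\label{prop:data}
Let $0<\ep\leq\frac12$. If $A$ has a limit at $x=0$, there are $Q_k\in x^{k-\ep}\Diff^k$, with $Q_0=1$ and $Q_{-1}=0$, such that
\begin{equation}\label{eq:Q}
Q_k'-[A,Q_k]=x\cA_1Q_{k-1}+x^2\cA_2Q_{k-2},\qquad k\geq1.
\end{equation}
Given any such $Q_k$, put $Q^{(N)}=\sum_{k\leq N}Q_k$. For each $f\in\CI(Y;E\oplus E)$ there is a unique solution $U$ of \eqref{eq:system} with
\begin{equation}\label{eq:expansion}
U-Q^{(N)}\Phi f=O(x^{N-\mu})\quad\text{for all }N>2\mu,
\end{equation}
and this defines a system of asymptotic data.
\end{prop}

\begin{proof}
Consider $Q'-[A,Q]=G$ with $G\in x^\gamma\Diff^k$. Lemma~\ref{lem:ode}, with $\mathbf A=[A,\cdot]$, solves this at the level of principal symbols. The error has order $k-1$ and an arbitrarily slightly smaller weight. By induction on $k$, there is a solution in $x^{\gamma_1}\Diff^k$ for any $\gamma_1<\gamma$. Choose $0<\ep_1<\ep_2<\cdots<\ep$. We can then solve \eqref{eq:Q} successively with $Q_k\in x^{k-\ep_k}\Diff^k$.

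Summing \eqref{eq:Q} gives
\begin{equation}\label{eq:RN}
\begin{gathered}
(x\pa_x-\cA)Q^{(N)}=Q^{(N)}(x\pa_x-A)+\cR_N,\\
\cR_N=-x\cA_1Q_N-x^2\cA_2(Q_{N-1}+Q_N)\in x^{N+1-\ep}\Psi^{N+1,1}.
\end{gathered}
\end{equation}
For $N>2\mu$ let
$$U(x)=Q^{(N)}(x)\Phi(x)f-\int_0^x\cU(x,s)\cR_N(s)\Phi(s)f\,\frac{ds}s.$$
The integral converges and is $O(x^{N-\mu})$. So $U$ is a solution, and it depends continuously on $f$. Since solutions which are $O(x^{\mu+1})$ vanish, $U$ is unique and independent of $N$.

Conversely, let $U$ be any smooth solution, so $U=O(x^{-\mu})$. As $1-Q^{(N)}=O(x^{1/2})$, the differential operator $S_N=\sum_{j<2N}(1-Q^{(N)})^j$ inverts $Q^{(N)}$ up to $O(x^N)$. By \eqref{eq:RN}, $(x\pa_x-A)S_NU=O(x^{N-\mu})$. Hence
\begin{equation}\label{eq:limit}
f=\lim_{x\to0}\Phi^{-1}S_NU
\end{equation}
exists in $\CI(Y)$, and $S_NU-\Phi f=O(x^{N-\mu})$. Applying $Q^{(N)}$ shows that $U$ is the solution constructed from $f$. Moreover \eqref{eq:expansion} implies \eqref{eq:limit}, so $f\mapsto U$ is a bijection. The two directions of locality follow from \eqref{eq:expansion} and \eqref{eq:limit}, which involve only differential operators.
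\end{proof}

\section{The scattering operator}\label{sec:S}
We now assume only (H1) and (H2), and take any system of asymptotic data. Let $\cE(x)$ be the map $f\mapsto U(x)$, and let $\cD(x)=\cE(x)^{-1}$. Then $\cE'=\cA\cE$ and $\cD'=-\cD\cA$. We say that a family of operators has \emph{short range} if it enlarges supports by a distance at most $Cx$.

\begin{lemma}\label{lem:range}
The families $\cE$ and $\cD$ are $O(x^{-\mu})$ and have short range.
\end{lemma}

\begin{proof}
The bounds follow from $\cE(x)=\cU(x,1)\cE(1)$ and $\cD(x)=\cD(1)\cU(1,x)$. By (H1) and finite propagation speed, $\cU(x,s)$ enlarges supports by at most $C|x-s|$. Thus a solution $U$ vanishes, for all $s\leq x$, at the points at distance more than $Cx$ from $\supp U(x)$. By locality its data vanish there too. So $\cD$ has short range.

Next let $U=\cE f$ and $\psi\in\CI_c(Y\setminus\supp f)$. By locality $\psi U=O(x^\infty)$. Therefore
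$$U(x)=\lim_{s\to0}\cU(x,s)(1-\psi)U(s),$$
and this is supported within $Cx$ of $\supp(1-\psi)$. As $\psi$ is arbitrary, $\cE$ has short range.
\end{proof}

The next lemma is a quantitative form of Peetre's argument. For a family $G$ of operators on smooth sections, define differential operators by
$$G^{[N]}f(y)=\sum_j\varphi_j(y)\,\big(G(\tilde\varphi_j\,p_{j,y})\big)(y),$$
where $p_{j,y}$ is the Taylor polynomial of degree $N$ of $f$ at $y$ in the $j$th chart. The coefficients of $G^{[N]}$ are finite sums of fixed functions times $G$ applied to fixed sections. So $G\mapsto G^{[N]}$ commutes with $x\pa_x$ and preserves the property of being $O(x^\gamma)$.

\begin{lemma}\label{lem:peetre}
If $G=O(x^{-\mu})$ has short range, then $G-G^{[N]}=O(x^{\mu+1})$ for all large $N$.
\end{lemma}

\begin{proof}
There is $k$ such that $\|Gf\|_{C^0}\leq Cx^{-\mu}\|f\|_{C^k}$. Let $y\in\supp\varphi_j$ and let $x$ be small. The value of $G(f-\tilde\varphi_jp_{j,y})$ at $y$ is unchanged if the argument is cut off to a ball around $y$ of radius comparable to $x$. By Taylor's theorem, the cut-off section has $C^k$ norm at most $Cx^{N+1-k}\|f\|_{C^{N+1}}$, for $N\geq k$. Thus
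$$\|(G-G^{[N]})f\|_{C^0}\leq Cx^{N+1-k-\mu}\|f\|_{C^{N+1}}.$$
Also $G-G^{[N]}=O(x^{-\mu})$. Interpolating between $C^0$ and $C^l$, with $l$ large, gives $G-G^{[N]}=O(x^{N-k-\mu})$.
\end{proof}

\begin{prop}\label{prop:R}
The operator $R=\bW(1)^{-1}J(1)\cE(1)$ and its inverse are pseudodifferential.
\end{prop}

\begin{proof}
Let $\cV(x)=\Theta(1,x)\bW(x)^{-1}J(x)$. By \eqref{eq:U}, $\cV(x)\cE(x)=R$ for all $x$, $\cV'=-\cV\cA$, and $\cV^{\pm1}=O(x^{-\mu})$. Suppose that $\cF$ is a family with $\cF(1)=0$ and $\cF-\cE=O(x^{\mu+1})$. Then $\cV\cF f\to Rf$ as $x\to0$. Integrating $(\cV\cF)'$ gives
\begin{equation}\label{eq:Duhamel}
R=-\int_0^1\Theta(1,x)\,\bW^{-1}J\,(\cF'-\cA\cF)\,\frac{dx}x .
\end{equation}

Apply Lemma~\ref{lem:peetre} to $\cE$ and to $\cA\cE$. For large $N$,
$$(\cE^{[N]})'-\cA\cE^{[N]}=\big((\cA\cE)^{[N]}-\cA\cE\big)+\cA\big(\cE-\cE^{[N]}\big)=O(x^{\mu+1}).$$
The left side is a differential operator of order at most $N+2$. Applying it to cut-off monomials shows that its coefficients are $O(x^{\mu+1})$.

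Take $\cF=\cE^{[N]}\chi_x$. By \eqref{eq:chi} this is allowed in \eqref{eq:Duhamel}, and for some $m$,
$$\cF'-\cA\cF=\big((\cE^{[N]})'-\cA\cE^{[N]}\big)\chi_x+\cE^{[N]}\chi_x'\in x^{\mu+1}\Psi^{m,-\infty}.$$
By Lemma~\ref{lem:short} and Proposition~\ref{prop:Theta}, the integrand in \eqref{eq:Duhamel} is $x$ times a bounded family in $\Psi^{m+1/2}$. Hence $R\in\Psi^{m+1/2}$.

For the inverse take $\cG=\chi_x\cD^{[N]}$, and apply Lemma~\ref{lem:peetre} to $\cD$ and to $\cD\cA$. As before, $\cG(1)=0$, $\cG-\cD=O(x^{\mu+1})$, and $\cG'+\cG\cA\in x^{\mu+1}\Psi^{m,-\infty}$ for some $m$. Since $R^{-1}=\cD\cV^{-1}$, we obtain
$$R^{-1}=-\int_0^1(\cG'+\cG\cA)\,J^{-1}\bW\,\Theta(x,1)\,\frac{dx}x .$$
This converges in $\Psi^{m-1/2}$ for the same reasons.
\end{proof}

\begin{thm}\label{thm:S}
Under (H1) and (H2), any systems of asymptotic data satisfy \eqref{eq:factor}. Here $R_\pm$ are the operators of Proposition~\ref{prop:R} for the two ends, up to an invertible left factor in $1+\Psi^{-1}$. The maps $\cE(x)$ and $\cD(x)$, $0<x<2$, are FIOs associated to the bicharacteristic flow.
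\end{thm}

\begin{proof}
We have $\cE(x)=J(x)^{-1}\bW(x)\Theta(x,1)R$. Since $x_0<2$ was arbitrary, this gives the last statement.

It remains to match the two ends, which we distinguish by subscripts. For a solution $u$, put $V_\pm=J_\pm U_\pm$; both are defined near $T=0$. Let $\tau$ interchange the summands of $E\oplus E$. As $\pa_{x_\pm}=\mp\pa_T$,
$$V_-=G\,\tau V_+,\qquad G(T)=J_-\diag(1,-x_-/x_+)J_+^{-1}\tau .$$
From the form of $J$, $G$ is a smooth invertible family in $1+\Psi^{-1}$. Modulo smoothing operators, Proposition~\ref{prop:decouple} gives
$$\pa_TG=(i\sigma\Lambda+D_1)G-G(i\sigma\Lambda+D_2),$$
with $D_1,D_2\in\Psi^0$ block diagonal. If the off-diagonal part $G_o$ is a smooth family in $\Psi^m$, this equation shows that $2i\sigma\Lambda G_o$ is one as well. So $G_o$ is a smooth family in $\Psi^{m-1}$. By induction, $G_o$ is smoothing.

Egorov's theorem now shows that $G_0=\bW_-(1)^{-1}G(0)\bW_-(1)$ is an invertible element of $1+\Psi^{-1}$. Furthermore,
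$$\bW_-(1)=\diag\big(W^+(0,-1),W^-(0,-1)\big),\qquad\bW_+(1)=\diag\big(W^-(0,1),W^+(0,1)\big),$$
so $\bW_-(1)^{-1}\tau\bW_+(1)=\cW$. At $T=0$ we have $V_\pm=\bW_\pm(1)R_\pm\cE_\pm^{-1}u$. Hence $R_-\cS=G_0\cW R_+$. Replacing $R_-$ by $G_0^{-1}R_-$ gives \eqref{eq:factor}.
\end{proof}

Together with Proposition~\ref{prop:data}, this proves Theorem~\ref{thm:main}.

\section{The principal symbol}\label{sec:symbol}
Let $P$ be of Klein-Gordon type, and use the data defined by operators $Q_k$ as in Proposition~\ref{prop:data}. Let $q_k$ be the principal symbol of order $k$ of $Q_k$, and put $q^{(N)}=\sum_{k\leq N}q_k$. Let $\mathbf a=A+x^2\mathbf a_2$, where $\mathbf a_2$ is $\cA_2$ with $H$ replaced by $\omega^2$. Since $B$ has order $0$, \eqref{eq:Q} gives
\begin{equation}\label{eq:q}
q_k'-[A,q_k]=x^2\mathbf a_2q_{k-2}.
\end{equation}
For fixed $(y,\eta)$, the system $U'=\mathbf aU$ is the equation $\pa_x^2w+(\omega^2+x^{-2}c)w=0$. As in Proposition~\ref{prop:data}, it has a unique matrix solution $U^0$ with $U^0-q^{(N)}\Phi=O(x^{N-\mu})$ for all large $N$. Define the Jost matrix
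\begin{equation}\label{eq:rho}
\rho(y,\eta)=e^{-i\sigma\theta}\begin{pmatrix}\omega^{1/2}&-i\omega^{-1/2}\\\omega^{1/2}&i\omega^{-1/2}\end{pmatrix}U^0\,\mathsf n\ \bigg|_{x=1}.
\end{equation}
Both $\mathbf a$ and $A$ have trace $r$. So $\det U^0=\det\Phi=x^r\det\Phi(1)$, and therefore $\det\rho=(2i)^r$.

\begin{thm}\label{thm:symbol}
The operator $R\cN$ lies in $\Psi^\ep$, and its principal symbol is pointwise $\rho+O(|\eta|^{\ep-1}\log|\eta|)$. If $2r\ep<1$, it has a parametrix in $\Psi^{(2r-1)\ep}$.

If no two indicial roots at the same point have real parts differing by a positive even integer, the $Q_k$ can be chosen so that $R\cN$ is elliptic of order $0$.
\end{thm}

\begin{proof}
\emph{Step 1: the symbol of $M$.} Let $j=(1+\mathsf k)j_0$, where $\mathsf k$ is a principal symbol of $K$ and $j_0$ is $J_0$ with $\Lambda$ replaced by $\omega$. Define $b$ and $\mathsf m^0$ by
$$j'+j\mathbf a=(ix\omega\sigma+b)j,\qquad\mathsf m^0=e^{-i\sigma\theta}b\,e^{i\sigma\theta}.$$
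The identities \eqref{eq:v} and \eqref{eq:B1} also hold for the ordinary differential equation, with $B=0$. They express $B_1$ and $b$ by the same sums of terms of order $(0,0)$, apart from terms containing $L^{-1}xB\in\Psi^{-1,0}$. So $b$ is a principal symbol of $B_1\in\Psi^{0,0}$.

Since $D\in\Psi^{0,-1}$, the family $xD(x)$ is bounded in $\Psi^{-1}$. By Egorov's theorem,
$$\bW^{-1}D\bW-D=\int_0^x\bW(s)^{-1}[D(x),i\sigma\Lambda(s)]\bW(s)\,ds\in\Psi^{-1,0}.$$
With Lemma~\ref{lem:short}, this shows that $M\in\Psi^{0,-1}$. It also shows that a principal symbol $\mathsf m\in S^{0,-1}$ of $M$ satisfies
\begin{equation}\label{eq:mm}
|\mathsf m-\mathsf m^0|\leq C\je^{-1}.
\end{equation}
Put $\varrho=x\je/(1+x\je)$, so that $\varrho'/\varrho=(1+x\je)^{-1}$. Both $|\mathsf m|$ and $|\mathsf m^0|$ are at most $\mu_1\varrho'/\varrho$ for some $\mu_1$. Their propagators from $s$ to $x\geq s$ are therefore bounded by $(\varrho(x)/\varrho(s))^{\mu_1}$.

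\emph{Step 2: Duhamel integrals.} Fix a large integer $N>\max(\mu,\mu_1)$. Let $G\in x^N\Psi^{p+N,-N-1}$ have principal symbol $\mathsf g$, so $|\mathsf g|\leq C\je^p\varrho^{N-1}\varrho'$. Let $z$ be the solution of $z'=\mathsf mz+\mathsf g$ obtained by integrating from $x=0$. We claim that
$$I(G)=\int_0^1\Theta(1,x)G(x)\,\frac{dx}x$$
lies in $\Psi^p$ and has principal symbol $z(1)$.

The bound on the propagator gives $|z|\leq C\je^p\varrho^N$. Differentiating the equation in $(y,\eta)$ produces source terms with the same bounds as the corresponding derivatives of $\mathsf g$. By induction, $z\in x^NS^{p+N,-N}$. Hence
$$\Op(z)'-M\Op(z)=G-G_1,\qquad G_1\in x^N\Psi^{p-1+N,-N-1}.$$
Integrating gives $I(G)=\Op(z(1))+I(G_1)$. We repeat this $l=N+1$ times. The last remainder $I(G_l)$ lies in $\Psi^{p-l+N}=\Psi^{p-1}$ by Proposition~\ref{prop:Theta}. This proves the claim.

\emph{Step 3: the symbol of $R\cN$.} Put $N_1=N+\mu$ and $e=\Phi(x)\,\mathsf n\,\chi(x\je)$. The bounds on $\Phi(x)\Phi(s)^{-1}$ and \eqref{eq:Phi} give $e\in x^{-\mu}S^{-\mu-1/2,-\infty}$. The symbol $e'-Ae$ is supported where $x\je$ is comparable to $1$, so it lies in $x^lS^{l-1/2,-\infty}$ for every real $l$.

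Let $\cF=Q^{(N_1)}\Op(e)$. Then $\cF(1)=0$ and $\cF-\cE\cN=O(x^{\mu+1})$. As in \eqref{eq:Duhamel}, $R\cN=-I(G)$, where by \eqref{eq:RN}
$$G=\bW^{-1}J\big(\cR_{N_1}\Op(e)+Q^{(N_1)}\Op(e'-Ae)\big).$$
Since $Q^{(N_1)}\in x^{-\ep}\Psi^{0,N_1}$, Lemma~\ref{lem:short} gives $G\in x^N\Psi^{\ep+N,-\infty}$. By \eqref{eq:q}, a principal symbol of $G$ is
$$\mathsf g=e^{-i\sigma\theta}j\,(x\pa_x-\mathbf a)(q^{(N_1)}e).$$
Step 2 shows that $R\cN\in\Psi^\ep$, with principal symbol $-z(1)$.

Now $z^0=e^{-i\sigma\theta}j\,(q^{(N_1)}e-U^0\mathsf n)$ solves $(z^0)'=\mathsf m^0z^0+\mathsf g$, and it is $O(x^N)$ for fixed $(y,\eta)$. Hence
$$(z-z^0)'=\mathsf m^0(z-z^0)+(\mathsf m-\mathsf m^0)z.$$
By \eqref{eq:mm},
$$|z(1)-z^0(1)|\leq C\je^{\ep-1}\int_0^1\varrho^{N-\mu_1}\,\frac{dx}x\leq C|\eta|^{\ep-1}\log|\eta|.$$
Finally $-z^0(1)=(1+O(|\eta|^{-1}))\rho$, by the form of $j$ at $x=1$. This identifies the symbol.

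\emph{Step 4: ellipticity.} Let $\tilde\rho=-z(1)\in S^\ep$. Then $\det\tilde\rho-(2i)^r$ is a symbol, and it is $O(|\eta|^{2r\ep-1}\log|\eta|)$. If $2r\ep<1$, it therefore has negative order. By Cramer's rule, $\tilde\rho^{-1}\in S^{(2r-1)\ep}$. Its quantization inverts $R\cN$ on both sides modulo $\Psi^{2r\ep-1}$, and a Neumann series gives the parametrix.

Under the condition on the indicial roots, we solve \eqref{eq:q} with $q_k=0$ for odd $k$ and with $x^{-k}q_k$ conormal for even $k$. This is possible by the last statement of Lemma~\ref{lem:ode}. We complete these principal symbols to operators $Q_k$ as before. Then $\mathsf g\in x^NS^{N,-\infty}$, so $G\in x^N\Psi^{N,-\infty}$. The argument above now applies with $0$ in place of $\ep$.
\end{proof}

If $\Pi$ is a parametrix of $R_-\cN_-$, then $\Pi R_-$ is a parametrix of $\cN_-$. The renormalized scattering operator is thus $(\Pi R_-)\cS\cN_+=\Pi\,\cW\,(R_+\cN_+)$, and Theorem~\ref{thm:intro-symbol} follows.

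\section{Constant mass}\label{sec:const}
Let $g$ be a smooth de Sitter-like metric, written as in \eqref{eq:g}, and let $\lambda\in\mathbb C$. Then $x\Omega=1$ on $\pa X$. The potential in \eqref{eq:KG} is $x^{-2}c+x^{-1}B$, with $c=\frac14-\nu^2$ and $B$ a smooth function.

We first identify the data \eqref{eq:roots}, read off from $w=\beta u$, with data of the kind constructed in Section~\ref{sec:data}. Put $w_0=x^{1/2+\nu}f_++x^{1/2-\nu}f_-$, or $w_0=x^{1/2}(f_++\log x\,f_-)$ if $\nu=0$. By the Frobenius method, solve
$$\big((x\pa_x-\tfrac12)^2-\nu^2\big)w_k=-xBw_{k-1}-x^2Hw_{k-2},\qquad k\geq1,$$
so that $w_k$ has no $x^{1/2+\nu}$ term. Then $w_k$ is a sum of differential operators of order at most $k$ applied to $f_\pm$, with coefficients in $x^{1/2\pm\nu+k}(\CI+\log x\,\CI)$. Define $\Phi f=(w_0,w_0')$ and $Q_k\Phi f=(w_k,w_k')$. These $Q_k$ satisfy \eqref{eq:Q}, and lie in $x^{k-\ep}\Diff^k$ for every $\ep>0$.

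Theorem~\ref{thm:intro-const} is unaffected by a change of collar, by a change $x\mapsto\phi x$ of the defining function, and by multiplication of $u$ by a smooth positive function. To see this, note that by the form of the $w_k$, each of these changes $(f_+,f_-)$ by an invertible upper triangular matrix. The corner entry is a differential operator of order at most $2\nu$, and it vanishes unless $2\nu$ is an integer. After conjugation by the respective operators $\cN_\nu$, the matrix has order $0$. Its diagonal entries then have the same principal symbol, because $f_\pm$ is multiplied by $\phi^{-s_\pm}$ while $|\eta|_h$ is multiplied by $\phi^{-1}$. So the matrix and its inverse still have order $0$ after conjugation by the respective operators $\ell$. It therefore suffices to treat the data just defined.

Let $\phi_\pm(t)$ be the Frobenius solutions of
\begin{equation}\label{eq:Bessel}
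\pa_t^2w+\big(1+(\tfrac14-\nu^2)t^{-2}\big)w=0
\end{equation}
with leading terms $t^{1/2\pm\nu}$, such that $\phi_-$ has no $t^{1/2+\nu}$ term. For $\nu=0$ the leading term of $\phi_-$ is $t^{1/2}\log t$. The Frobenius recursion shows that the logarithmic part of $\phi_-$ is $c_\nu\log t\,\phi_+$. Put
$$\rho_\nu=\lim_{t\to\infty}e^{-i\sigma t}\begin{pmatrix}1&-i\\1&i\end{pmatrix}\begin{pmatrix}\phi_+&\phi_-\\\pa_t\phi_+&\pa_t\phi_-\end{pmatrix}.$$
The limit is attained at the rate $O(t^{-1})$, and it is invertible because the Wronskian is non-zero. Since $\phi_+=2^\nu\Gamma(1+\nu)t^{1/2}J_\nu(t)$, with $J_\nu$ the Bessel function, the first column of $\rho_\nu$ is
\begin{equation}\label{eq:column}
\sqrt{2/\pi}\;2^\nu\,\Gamma(1+\nu)\begin{pmatrix}e^{-i\alpha}\\e^{i\alpha}\end{pmatrix},\qquad\alpha=\frac{\pi\nu}2+\frac\pi4 .
\end{equation}
If $\nu$ is not an integer, the second column is obtained by replacing $\nu$ with $-\nu$.

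\begin{thm}\label{thm:const}
For every $\lambda\in\mathbb C$, the operator $\cS^\sharp=\ell^{-1}\tilde\cS\ell$ and its inverse are FIOs of order $0$, and $\cS^\sharp-\rho_\nu^{-1}\cW\rho_\nu$ has order $-\frac12$. If $\nu$ is an integer, $\tilde\cS$ is unbounded on every $H^s$.
\end{thm}

\begin{proof}
At each end, define $\je$ using the boundary metric. Then $\mathsf n\,\Phi(1)$ is a principal symbol of $\cN_\nu$ if $\nu\neq0$, and of $\ell$ if $\nu=0$. So modulo smoothing operators, $\cN_\nu$, respectively $\ell$, lies in $\cN\Phi(1)(1+\Psi^{-1})$. By Theorem~\ref{thm:symbol}, $R\cN_\nu\ell\in\Psi^\ep$ for every $\ep>0$.

To compute its symbol, put $k=|\eta|_{h(0)}$, $t=kx$ and $\gamma(x)=\omega^2/k^2$. The function $\gamma$ is smooth and positive, with $\gamma(0)=1$. The equation for $U^0$ becomes
\begin{equation}\label{eq:scaled}
\pa_t^2w+\big(\gamma(t/k)+(\tfrac14-\nu^2)t^{-2}\big)w=0.
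\end{equation}
Let $\phi_\pm^k$ be its Frobenius solutions, normalized in $t$ in the same way as $\phi_\pm$. Their Frobenius coefficients are polynomials in $1/k$, and the remainders after finitely many terms solve Volterra equations depending smoothly on $1/k$. So their Cauchy data at $t=1$ differ from those of $\phi_\pm$ by $O(1/k)$. The logarithmic part of $\phi_-^k$ is $c(k)\log t\,\phi_+^k$, with $c(k)=c_\nu+O(1/k)$.

The columns of $U^0$ are normalized in $x$ rather than in $t$. So the columns of $U^0\diag(k^\nu,k^{-\nu})$ correspond to the solutions
$$k^{-1/2}\phi_+^k\qquad\text{and}\qquad k^{-1/2}\big(\phi_-^k-c(k)\log k\;\phi_+^k\big).$$
Multiplication by the symbol of $\ell$ cancels the last term, up to a coefficient $O(k^{-1}\log k)$.

On $1\leq t\leq k$, take $\theta=\int_0^t\gamma(s/k)^{1/2}ds$ as the variable and $\gamma^{1/4}w$ as the unknown. This turns \eqref{eq:scaled} into \eqref{eq:Bessel} with an additional potential of size $O(1/(k\theta))$, whose integral is $O(k^{-1}\log k)$. By Gronwall's inequality and \eqref{eq:rho}, the principal symbol of $R\cN_\nu\ell$ is $\rho_\nu+O(k^{\ep-1})$ for every $\ep>0$. Hence
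$$R_\pm\cN_\nu\ell\in\rho_\nu+\Psi^{-1/2}.$$
These operators are invertible and elliptic, so the first statement follows from \eqref{eq:factor}.

Now let $\nu$ be an integer, and put $\mathsf L=c_\nu\log\Lambda_0$. The first row of $\tilde\cS=\ell\cS^\sharp\ell^{-1}$ is
$$\tilde\cS_{11}=\cS^\sharp_{11}+\mathsf L\cS^\sharp_{21},\qquad\tilde\cS_{12}=\cS^\sharp_{12}+\mathsf L\cS^\sharp_{22}-\cS^\sharp_{11}\mathsf L-\mathsf L\cS^\sharp_{21}\mathsf L.$$
Suppose that $\tilde\cS$ is bounded on $H^s$. Then $\mathsf L\cS^\sharp_{21}$ is bounded, so $\cS^\sharp_{21}$ is compact. By \eqref{eq:column}, modulo operators of order $-\frac12$, $\cS^\sharp_{21}$ is a non-zero multiple of
$$e^{2i\alpha}W^+-e^{-2i\alpha}W^-=i(-1)^\nu(W^++W^-).$$
Thus $1+(W^+)^{-1}W^-$ is compact. Conjugation by $(W^+)^{-1}W^-$ therefore preserves principal symbols of order $0$, and Egorov's theorem gives $\kappa^+=\kappa^-$. So $(W^+)^{-1}W^-$ is a classical pseudodifferential operator with principal symbol $-1$. Modulo order $-\frac12$, we conclude that
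$$\cS^\sharp=W^+\rho_\nu^{-1}\begin{pmatrix}0&1\\-1&0\end{pmatrix}\rho_\nu .$$
The constant matrix here is upper triangular, so its diagonal entries are its eigenvalues, $i$ and $-i$ in some order. By Egorov's theorem, $\mathsf LW^+-W^+\mathsf L$ is bounded. Hence $\tilde\cS_{12}=\pm2i\,\mathsf LW^+$ modulo bounded operators. This is unbounded, which is a contradiction.
\end{proof}

\section{Two examples}\label{sec:examples}
In this section $Y=\mathbb R/10\mathbb Z$ and $x=1-T$. Both operators below are smooth up to $Y_-$.

\begin{prop}
Let $\delta>0$ and $P=\pa_x^2-\pa_y^2+V$, with $V=\sin(x^{-\delta})$. Then the bounds in (H2) hold for $j\leq2/\delta$, and asymptotic data exist. However, $\cS$ is not an FIO associated to the bicharacteristic flow.
\end{prop}

\begin{proof}
Take $H=1-\pa_y^2$ and $c=x^2(V-1)$. Then $(x\pa_x)^jc=O(x^{2-j\delta})$. As $V$ is bounded, the Cauchy data at the two ends are asymptotic data.

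The solution with Cauchy data $(0,\delta_0)$ at $x=0$ is supported where $\xi=(x-y)/2$ and $\zeta=(x+y)/2$ are non-negative. There it is the $C^1$ solution of
$$u(\xi,\zeta)=\frac12-\int_0^\xi\!\!\int_0^\zeta V(\xi_1+\zeta_1)\,u(\xi_1,\zeta_1)\,d\zeta_1\,d\xi_1.$$
Thus $u_\xi=-\int_\xi^{\xi+\zeta}V(s)u(\xi,s-\xi)\,ds$, and
$$u_{\xi\xi}=\tfrac12V(\xi)-V(\xi+\zeta)u-\int_\xi^{\xi+\zeta}V(s)\,(u_\xi-u_\zeta)(\xi,s-\xi)\,ds.$$
There is a symmetric formula for $u_{\zeta\zeta}$, and $u_{\xi\zeta}=-V(\xi+\zeta)u$. So the second derivative $v(\xi)$ of $\xi\mapsto u(\xi,2-\xi)$ equals $\frac12\sin(\xi^{-\delta})$ plus a function continuous on $[0,1]$.

If $\cS$ were an FIO associated to the flow, $u|_{x=2}$ would be a conormal distribution at $\xi=0$. Then $|(\xi\pa_\xi)^jv|\leq C_j\xi^{-m}$ for small $\xi>0$, with $m$ independent of $j$. As $v$ is bounded, interpolation on dyadic intervals gives $|\xi\pa_\xi v|\leq C\xi^{-\delta/2}$. But between consecutive extrema of $\sin(\xi^{-\delta})$, $\log\xi$ changes by $O(\xi^\delta)$, while the change in $v$ tends to $1$ in absolute value. This is a contradiction.
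\end{proof}

\begin{prop}
There is a function $p$, bounded with all its derivatives, such that $P=\pa_x^2-\pa_y^2+x^{-2}(\frac14-p(-\log x))$ has no system of asymptotic data at $Y_+$.
\end{prop}

\begin{proof}
Let $\psi>0$ be smooth and equal to $e^{-3|s|/2}$ for $|s|\geq1$. Let $t_j=j!$ for $j\geq3$. Put $p(t_j+s)=\ddot\psi(s)/\psi(s)$ for $|s|\leq1$, and $p=9/4$ elsewhere. With $t=-\log x$ and $w=x^{-1/2}u$, the equation becomes $\ddot w-pw=e^{-2t}\pa_y^2w$.

Suppose that asymptotic data exist. A component of $f(0)$ is a non-zero continuous functional on solutions. By Green's formula it equals $\langle v,\dot w\rangle-\langle\dot v,w\rangle$ for a distributional solution $v$. By Lemma~\ref{lem:range}, $v$ and $\dot v$ are supported in $|y|\leq x$, have fixed order, and grow at most like a power of $x^{-1}$. So the moments $v_l=\langle v,y^l/l!\rangle$ satisfy, for some $m$ and all $t\geq0$,
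$$\ddot v_l-pv_l=e^{-2t}v_{l-2},\qquad|v_l|+|\dot v_l|\leq C_le^{(m-l)t}.$$
Let $l_0$ be the least index with $v_{l_0}\neq0$. The formal power series $F(t,z)=\sum_kz^kv_{l_0+2k}(t)$ then solves $\ddot F=(p+ze^{-2t})F$.

For $p\equiv9/4$, this equation has formal solutions $\phi_\pm(s,z)$, equal to $e^{\pm3s/2}$ times a power series in $ze^{-2s}$ with constant term $1$. For $p=\ddot\psi/\psi$, let $C(z)$ be the matrix that takes the coefficients of a solution in the basis $\phi_\pm$ from $s\leq-1$ to $s\geq1$. It has determinant $1$. The solution $\psi$ shows that $C_{11}(0)=0$, so $C_{12}(0)\neq0$. Moreover, $3C_{11}$ is the Wronskian of the solution equal to $\phi_+$ on the left with the solution equal to $\phi_-$ on the right. Differentiating it gives
$$\pa_zC_{11}(0)=\frac13\int e^{-2s}\psi^2\,ds\neq0.$$

Write $F(t_j+s,e^{2t_j}z)=\alpha_j^\pm(z)\phi_++\beta_j^\pm(z)\phi_-$ just beyond $s=\pm1$. Then $(\alpha_j^+,\beta_j^+)=C(\alpha_j^-,\beta_j^-)$. The coefficients of $z^k$ satisfy
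\begin{equation}\label{eq:ab}
\begin{gathered}
|\alpha^\pm_{j,k}|+|\beta^\pm_{j,k}|\leq C_ke^{mt_j},\\
\alpha^-_{j+1,k}=e^{(2k+3/2)(t_{j+1}-t_j)}\alpha^+_{j,k},\qquad\beta^-_{j+1,k}=e^{(2k-3/2)(t_{j+1}-t_j)}\beta^+_{j,k}.
\end{gathered}
\end{equation}

We claim that for every $k$ there is $m_k$ such that $|\alpha^+_{j,k}|\geq e^{-m_kt_j}$ for infinitely many $j$. For $k=0$, Gronwall's inequality for $v_{l_0}$ gives a lower bound of this form for $|\alpha^+_{j,0}|+|\beta^+_{j,0}|$. Since $\alpha^+_{j+1,0}=C_{12}(0)\beta^-_{j+1,0}$, the bound then holds for $\alpha^+_{j,0}$ or, with a larger constant, for $\alpha^+_{j+1,0}$.

Suppose the claim holds for $k$. As $t_j=o(t_{j+1})$, along the corresponding sequence of $j$ we have
\begin{equation}\label{eq:large}
|\alpha^-_{j+1,k}|\geq e^{(2k+3/2-o(1))t_{j+1}}.
\end{equation}
Now $\alpha^+_{j+1,k+1}-\pa_zC_{11}(0)\,\alpha^-_{j+1,k}$ is a fixed linear combination of the $\alpha^-_{j+1,l}$ with $l<k$ and the $\beta^-_{j+1,l}$ with $l\leq k+1$. By \eqref{eq:ab}, these are at most $e^{(2k+1/2+o(1))t_{j+1}}$ in absolute value. This proves the claim for $k+1$.

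So \eqref{eq:large} holds along a sequence for every $k$. For $2k>m$ this contradicts the first line of \eqref{eq:ab}.
\end{proof}

\end{document}
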